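\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{A short proof of the Tur\'an theorem for suspensions of bipartite 2-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a disjoint union of even cycles, and let $\widehat R=K_1+R$ be its suspension. Wu and Zhang recently found $\ex(n,\widehat R)$ and all the extremal graphs for large $n$. We give a short proof of their full theorem. After a standard reduction to an almost complete bipartite graph, we compare the average and maximum degrees inside the two parts. One argument with three brief cases then covers every $R$, including odd wheels and the two exceptional families. The only results used without proof are the K\H{o}v\'ari--S\'os--Tur\'an theorem and the Erd\H{o}s--Gallai theorem on paths.

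\medskip
\noindent\textbf{Keywords:} Tur\'an number, suspension, even cycle, odd wheel, extremal graph
\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. A graph with no subgraph isomorphic to $H$ is \emph{$H$-free}. The largest size of an $H$-free graph of order $n$ is the \emph{Tur\'an number} $\ex(n,H)$, and the graphs attaining it are \emph{extremal}. When $H$ is not bipartite, the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ESim,ESt} gives $\ex(n,H)$ up to an error of $o(n^2)$. Exact values and extremal graphs are known only for special classes.

One source of exact results is the \emph{suspension} $\widehat R:=K_1+R$ of a graph $R$. Here $G+H$ is the \emph{join}, in which every vertex of $G$ is made adjacent to every vertex of a disjoint copy of $H$, and the vertex of $K_1$ is the \emph{apex}. Simonovits~\cite{Sim} treated suspensions of complete multipartite graphs with equal parts. Chen, Gould, Pfender and Wei~\cite{CGPW} treated disjoint unions of equal cliques, and Hou, Li and Zeng~\cite{HLZ} treated disjoint unions of edge-critical graphs of equal chromatic number.

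\subsection{Suspensions of sparse bipartite graphs}

The case of a matching is due to Erd\H{o}s, F\"uredi, Gould and Gunderson~\cite{EFGG}, and balanced trees were studied by Zhu, Wang, Zhang and Zhang~\cite{ZWZZ}. For an even cycle the suspension is an odd wheel. Yuan~\cite{Yuan} solved the problem for all odd wheels and large $n$, after earlier work on the smallest ones by Simonovits~\cite{Sim} and by Dzido and Jastrz\k{e}bski~\cite{DJ}. Wu and Zhang~\cite{WZ} then extended Yuan's theorem to every disjoint union of even cycles.

\subsection{Our results}

The purpose of this paper is to give a much shorter proof of the theorem of Wu and Zhang. From now on we fix
\[
R=C_{2p_1}\cup\dots\cup C_{2p_r},\qquad r\ge1,\qquad 2\le p_1\le\dots\le p_r,\qquad s:=p_1+\dots+p_r .
\]

\begin{theorem}[Wu--Zhang~\cite{WZ}]\label{thm:main}
If $n$ is large enough in terms of $R$, then $\ex(n,\widehat R)=f(n,R)$, and the set of extremal graphs is $\mathcal K_n(R)$, where $f(n,R)$ and $\mathcal K_n(R)$ are as follows.
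\end{theorem}

We say that $R$ has \emph{type I} if $R\cong2C_6$, \emph{type II} if $R\cong rC_4$, and \emph{type III} otherwise. Let $Q_m:=\lfloor m/4\rfloor K_4\cup K_{m\bmod4}$, so that $e(Q_m)=6\lfloor m/4\rfloor+\binom{m\bmod 4}{2}$. Put
\[
g(n_0,n_1,R):=n_0n_1+
\begin{cases}
e(Q_{n_0})+e(Q_{n_1})&\text{for type I},\\
\lfloor (s-1)n_0/2\rfloor+\lfloor n_1/2\rfloor&\text{for type II},\\
\lfloor (s-1)n_0/2\rfloor+\min\{1,\lfloor n_1/2\rfloor\}&\text{for type III},
\end{cases}
\]
and let $f(n,R)$ be the maximum of $g(n_0,n_1,R)$ over positive integers $n_0,n_1$ with sum $n$.

A graph of order $m$ is \emph{nearly $d$-regular} if it has maximum degree at most $d$ and exactly $\lfloor dm/2\rfloor$ edges. Equivalently, all its degrees equal $d$, apart from at most one that equals $d-1$. A graph is \emph{$R^-$-free} if it is $(R-x)$-free for every $x\in V(R)$.

\begin{definition}[Extremal graphs]
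The family $\mathcal K_{n_0,n_1}(R)$ consists of the joins $G_0+G_1$ in which $G_i$ has order $n_i$ and
\begin{itemize}
\item for type I, $G_0\cong Q_{n_0}$ and $G_1\cong Q_{n_1}$;
\item for type II, $G_0$ is nearly $(s-1)$-regular and $R^-$-free, and $G_1$ is nearly $1$-regular;
\item for type III, $G_0$ is nearly $(s-1)$-regular and $R^-$-free, and $e(G_1)=\min\{1,\lfloor n_1/2\rfloor\}$.
\end{itemize}
Among all members of these families with $n_0,n_1\ge1$ and $n_0+n_1=n$, those with the most edges form $\mathcal K_n(R)$.
\end{definition}

\subsection{Proof outline and organization}

The proof in~\cite{WZ} follows Yuan's use of progressive induction. It needs a separate local extremal lemma for each type. The lemma for type III involves a second induction and a case analysis supported by two arithmetic lemmas on $(p_1,\dots,p_r)$.

We begin instead by deleting vertices of small degree. What remains has two parts of bounded internal degree, and each vertex misses only boundedly many vertices of the opposite part. This reduction is standard; see~\cite{EFGG,HLZ}. The closest model is~\cite{ZWZZ}, where such a partition is found for suspensions of trees, and a star in one part is then combined with a forest in the other.

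The main simplification comes next. For each part we record the maximum degree, which supplies one star, and a rounded average degree, which supplies many stars and paths. Let $\sigma:=\sum_j\lfloor p_j/2\rfloor$. One can break $R$ into paths of order at most $3$ by deleting $s-\sigma$ vertices, and into paths of order at most $5$ by deleting $\sigma$ vertices. The first decomposition also appears in~\cite{WZ}. Because the two numbers add up to $s$, using both decompositions together shows in a few lines that the rounded averages cannot both be at least $2$ unless $R\cong2C_6$. This replaces the arithmetic lemmas and most of the case analysis.

Section~\ref{sec:prelim} lists the key lemmas, Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from them, and Section~\ref{sec:lemmas} proves them. Section~\ref{sec:remarks} contains closing remarks.

\section{Preliminaries and key lemmas}\label{sec:prelim}

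\subsection{Basic notation}

We write $P_m$ for the path of order $m$ and $tH$ for $t$ disjoint copies of $H$. The neighborhood of a vertex $x$ is $N(x)$, and $d_A(x):=|N(x)\cap A|$. All $O(\cdot)$ and $o(\cdot)$ estimates depend only on $R$. In particular, they are uniform over the graphs and vertices under discussion.

Let $c:=s$ for types I and II, and $c:=s-1$ for type III. In each type,
\[
g(n_0,n_1,R)=n_0n_1+\alpha n_0+\beta n_1+O(1)
\]
for constants $\alpha,\beta$ with $\alpha+\beta=c/2$. For $n_0=n/2+x$ and $n_1=n/2-x$, this equals $n^2/4+cn/4-x^2+(\alpha-\beta)x+O(1)$. Hence every maximizing pair has $n_0=n/2+O(1)$, and
\begin{equation}\label{eq:f}
f(n,R)=\frac{n^2}4+\frac{cn}4+O(1).
\end{equation}
We may therefore fix a constant $L=L(R)>0$ such that
\begin{equation}\label{eq:step}
f(m,R)-f(m-1,R)\ge m/2-L\qquad\text{for all }m\ge3.
\end{equation}

\subsection{Properties of the construction family}

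The following two facts about the constructions are also in~\cite{WZ}. We prove them in Section~\ref{sec:constr}.

\begin{lemma}\label{lem:exist}
Nearly $(s-1)$-regular $R^-$-free graphs exist for every large order $m$.
\end{lemma}

\begin{lemma}\label{lem:free}
No member of $\mathcal K_{n_0,n_1}(R)$ contains $\widehat R$.
\end{lemma}

Each member of $\mathcal K_{n_0,n_1}(R)$ has $g(n_0,n_1,R)$ edges. For large $n$, Lemma~\ref{lem:exist} shows that this family is nonempty for every maximizing pair. So $\mathcal K_n(R)$ is the union of the families $\mathcal K_{n_0,n_1}(R)$ with $n_0+n_1=n$ and $g(n_0,n_1,R)=f(n,R)$.

\subsection{Key lemmas for the main theorem}

\begin{lemma}\label{lem:partition}
Let $n$ be large, and let $G$ be an $\widehat R$-free graph of order $n$ with $\delta(G)\ge n/2-L$. Then there is a partition $V(G)=V_0\cup V_1$ such that, for $i\in\{0,1\}$,
\begin{enumerate}[label=\textup{(\roman*)}]
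\item $\Delta(G[V_i])\le s-1$;
\item $\bigl||V_i|-n/2\bigr|\le L+s$;
\item each vertex of $V_i$ has at most $2(L+s)$ non-neighbors in $V_{1-i}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}
Let $n$ be large, and let $G$ be an $\widehat R$-free graph of order $n$ with a partition satisfying \textup{(i)--(iii)}. If $e(G)\ge f(n,R)$, then $G\in\mathcal K_n(R)$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
Let $n$ be large. By Lemmas~\ref{lem:exist} and~\ref{lem:free}, $\mathcal K_n(R)$ is a nonempty family of $\widehat R$-free graphs with $f(n,R)$ edges. It remains to show that every $\widehat R$-free graph $G$ of order $n$ with $e(G)\ge f(n,R)$ belongs to it.

Start from $G$. As long as the current graph, of order $m$ say, has a vertex of degree less than $f(m,R)-f(m-1,R)$, delete one such vertex. Each deletion raises the excess of the number of edges over $f$ by at least one. So every graph $H$ in the process, of order $m$, satisfies
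\begin{equation}\label{eq:excess}
\binom m2\ge e(H)\ge f(m,R)+n-m\ge n-m .
\end{equation}
This gives $m\ge\sqrt n$. The process therefore stops at a graph $H$ of large order $m$, and $\delta(H)\ge m/2-L$ by~\eqref{eq:step}. Lemmas~\ref{lem:partition} and~\ref{lem:local} give $H\in\mathcal K_m(R)$, so $e(H)=f(m,R)$. Now~\eqref{eq:excess} forces $m=n$, and $G=H\in\mathcal K_n(R)$.
\end{proof}

\section{Proofs of the key lemmas}\label{sec:lemmas}

\subsection{Auxiliary lemmas}

We quote two classical theorems.

\begin{theorem}[K\H{o}v\'ari--S\'os--Tur\'an~\cite{KST}]\label{thm:kst}
For fixed $s$, $\ex(n,K_{s,s})=O(n^{2-1/s})$.
\end{theorem}

\begin{theorem}[Erd\H{o}s--Gallai~\cite{EG}]\label{thm:eg}
For an integer $a\ge0$, every graph of average degree greater than $a-1$ contains a path with $a$ edges.
\end{theorem}

The next lemma is a small case of the path theorem of Faudree and Schelp~\cite{FS} and Kopylov~\cite{Kop}.

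\begin{lemma}\label{lem:P5}
The only extremal graph of order $m$ for $P_5$ is $Q_m$.
\end{lemma}

\begin{proof}
Define the \emph{deficit} of a graph $H$ as $\frac32|V(H)|-e(H)$. It is additive over components. The deficits of $K_1,K_2,K_3,K_4$ are $\frac32,2,\frac32,0$. Since $Q_m$ is $P_5$-free, an extremal graph has deficit at most $2$.

A connected $P_5$-free graph of order $t\ge5$ has no cycle of length at least $4$ and at most one triangle. So it has at most $t$ edges and deficit at least $\frac52$. As no component has negative deficit, all components of an extremal graph have order at most $4$. They are complete by maximality, and at most one of them differs from $K_4$.
\end{proof}

Call a pair $(k,F)$ \emph{admissible} if $R$ has an independent set $X$ of size $k$ such that $R-X$, with its isolated vertices discarded, is a subgraph of $F$. Recall that $\sigma=\sum_j\lfloor p_j/2\rfloor$.

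\begin{lemma}\label{lem:pairs}
The following pairs are admissible:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $(s-1,P_3)$;
\item\label{A2} $(s-1,2P_2)$, if $p_r\ge3$;
\item\label{A3} $(s-2,P_3\cup2P_2)$, if $p_r\ge3$ and $r\ge2$;
\item\label{A4} $(2,2P_{s-1})$, if $r=1$;
\item\label{A5} $(s-\sigma,sP_3)$;
\item\label{A6} $(\sigma,sP_5)$;
\item\label{A7} $(3,P_5\cup2P_2)$, if $R\cong2C_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le k\le p$, and let $\ell_1,\dots,\ell_k$ be nonnegative integers with sum $2(p-k)$. Go around $C_{2p}$, alternately deleting one vertex and keeping the next $\ell_j+1$ vertices. This deletes an independent set of size $k$ and leaves paths with $\ell_1,\dots,\ell_k$ edges. We apply this to each cycle of $R$.

The choice $k=p$ leaves no edge. The choice $k=p-1$ leaves two edges, which can be arranged as $P_3$ or, if $p\ge3$, as $2P_2$. This proves \ref{A1}--\ref{A3}. For \ref{A4}, take $k=2$ and $\ell_1=\ell_2=s-2$.

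For \ref{A5}, take $k=\lceil p/2\rceil$ in every cycle. Then $2(p-k)\le2k$, so all $\ell_j$ can be chosen at most $2$. For \ref{A6}, take $k=\lfloor p/2\rfloor$. Then $2(p-k)\le4k$ because $p\ge2$, so all $\ell_j$ can be chosen at most $4$. In both cases at most $s$ paths remain. For \ref{A7}, take $k=1$ in one hexagon and $k=2$, $\ell_1=\ell_2=1$ in the other.
\end{proof}

\subsection{The proofs of construction lemmas}\label{sec:constr}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:exist}}]
Put $d:=s-1$.

\smallskip
\noindent\textbf{Case 1.} $r=1$.

We must avoid $P_{2s-1}$, and we use small components, as in~\cite{Yuan}. For $s=2$, take a maximum matching. Let $s\ge3$. There is a nearly $d$-regular graph of every order $t\ge s$: on $\mathbb Z_t$, join vertices at cyclic distance at most $\lfloor d/2\rfloor$, and for odd $d$ also join $j$ to $j+\lfloor t/2\rfloor$ for $0\le j<\lfloor t/2\rfloor$. It is regular when $dt$ is even.

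If $s$ is odd, write $m$ as a sum of terms $s$ and $s+1$. If $s$ is even, use terms $s$ and $s+2$ and at most one term $s+1$. Both are possible for large $m$, and all terms are at most $2s-2$. The disjoint union of nearly $d$-regular graphs of these orders is as required.

\smallskip
\noindent\textbf{Case 2.} $r\ge2$.

Call a cycle \emph{short} if its length is at most $2s$. Every graph $R-x$ contains a short cycle, so it suffices to avoid these. We use a switching in the style of Erd\H{o}s and Sachs~\cite{ESa}. Among the graphs of order $m$ with maximum degree at most $d$ and no short cycle, let $H$ have the most edges. If $H$ is not nearly $d$-regular, choose vertices $u,v$ of degree less than $d$, where either $u\ne v$, or $u=v$ has degree at most $d-2$.

As $m$ is large, some vertex $x$ has distance more than $2s+1$ from both $u$ and $v$. It has degree $d$, since otherwise we could add $ux$. Let $y$ be a neighbor of $x$. The graph $H-xy+ux+vy$ has maximum degree at most $d$ and more edges than $H$. So it has a short cycle through $ux$ or $vy$.

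Suppose the cycle uses $ux$. Follow it from $x$, away from $u$, to the first vertex in $\{u,v,y\}$. We obtain a path in $H-xy$ with fewer than $2s$ edges. It cannot end at $u$ or $v$, by the choice of $x$. It cannot end at $y$, since it would form a short cycle of $H$ with $xy$. As $y$ has distance more than $2s$ from $u$ and $v$, the same argument rules out $vy$. Thus $H$ is nearly $d$-regular.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:free}}]
Suppose that $G_0+G_1\in\mathcal K_{n_0,n_1}(R)$ contains $\widehat R$, with the apex in $G_i$. Let $X$ be the set of vertices of $R$ that lie in $G_i$. Then $|X|\le\Delta(G_i)$ and $R-X\subseteq G_{1-i}$.

In type I we have $|X|\le3$. Some hexagon meets $X$ at most once, which gives $P_5\subseteq G_{1-i}$, a contradiction. In the other types, $i=1$ gives $|X|\le1$, although $G_0$ is $R^-$-free. So $i=0$ and $|X|\le s-1$. In type II, $s=2r$, so some $C_4$ meets $X$ at most once and $P_3\subseteq G_1$. In type III, $e(G_1)\ge2s-2|X|\ge2$. Both are impossible.
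\end{proof}

\subsection{The proofs of the partition lemma and the local extremal lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:partition}}]
Since $R\subseteq K_{s,s}$, every neighborhood in $G$ is $K_{s,s}$-free. By Theorem~\ref{thm:kst}, it spans $o(n^2)$ edges. Let $A$ be the neighborhood of any vertex. Some $u\in A$ has $d_A(u)=o(n)$, and we put $B:=N(u)\setminus A$. The sets $A$ and $B$ are disjoint, and each has at least $n/2-o(n)$ elements. Hence both have size $n/2+o(n)$, and they cover all but $o(n)$ vertices. In particular,
\begin{equation}\label{eq:AB}
d_A(x)+d_B(x)\ge n/2-o(n)\qquad\text{for every vertex }x.
\end{equation}
Sum~\eqref{eq:AB} over $x\in A$. As $A$ spans $o(n^2)$ edges, we find that only $o(n^2)$ pairs in $A\times B$ are non-edges.

Let $x$ be any vertex. Each pair in $(N(x)\cap A)\times(N(x)\cap B)$ is either such a non-edge or an edge inside $N(x)$. Therefore $d_A(x)d_B(x)=o(n^2)$. One factor is $o(n)$, and by~\eqref{eq:AB} the other is at least $n/2-o(n)$. Place $x$ in $V_0$ if $d_A(x)\ge d_B(x)$, and in $V_1$ otherwise. Then each vertex of $V_0$ is adjacent to all but $o(n)$ vertices of $A$, and the same holds for $V_1$ and $B$.

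It follows that any $s+1$ vertices of one part have at least $s$ common neighbors. A star $K_{1,s}$ inside a part would thus extend to $K_1+K_{s,s}\supseteq\widehat R$. This proves (i). By (i) and the minimum degree, every vertex has at least $n/2-L-s$ neighbors in the opposite part. So both parts are nonempty and have at least this size, and hence size at most $n/2+L+s$. This gives (ii) and (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:local}}]
For $i\in\{0,1\}$, put
\[
n_i:=|V_i|,\qquad G_i:=G[V_i],\qquad \Delta_i:=\Delta(G_i),\qquad d_i:=\frac{2e(G_i)}{n_i},\qquad a_i:=\Bigl\lceil d_i-\frac13\Bigr\rceil .
\]
Then $0\le a_i\le\Delta_i\le s-1$. Label the parts so that $a_0\ge a_1$.

\begin{claim}\label{cl:sum}
We have $a_0+a_1\ge c\ge s-1$ and $\Delta_0+\Delta_1\ge s$.
\end{claim}

\begin{proof}
By~\eqref{eq:f}, $e(G_0)+e(G_1)\ge f(n,R)-n_0n_1\ge cn/4-O(1)$. With (ii), this gives $d_0+d_1\ge c-o(1)$. So the integer $a_0+a_1$ is at least $c-\frac23-o(1)$, and hence at least $c$. In types I and II, where $c=s$, the bound on $\Delta_0+\Delta_1$ follows. In type III, let $M:=\max\{n_0,n_1\}$. Then
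\[
\frac{(\Delta_0+\Delta_1)M}2\ge e(G_0)+e(G_1)\ge g(M,n-M,R)-n_0n_1=\Bigl\lfloor\frac{(s-1)M}2\Bigr\rfloor+1>\frac{(s-1)M}2 .\qedhere
\]
\end{proof}

The next claim is essentially Yuan's lemma on disjoint paths and stars~\cite{Yuan}.

\begin{claim}\label{cl:many}
If $W\subseteq V_i$ and $|W|=O(1)$, then $G_i-W$ contains the star $K_{1,a_i}$. It also contains any fixed number of disjoint paths with $a_i$ edges each.
\end{claim}

\begin{proof}
We have $d_i>a_i-\frac23$ and $\Delta_i<s$. So the average degree of $G_i$ stays above $a_i-1$ after the deletion of any $O(1)$ vertices. This gives the star. It also lets us remove the paths one at a time by Theorem~\ref{thm:eg}.
\end{proof}

\begin{claim}\label{cl:embed}
Let $(k,F)$ be one of the admissible pairs of Lemma~\ref{lem:pairs}, and let $i\in\{0,1\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ea} If $a_i\ge k$, then $G_{1-i}$ is $F$-free.
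\item\label{eb} If each path of $F$ has at most $a_{1-i}$ edges, then $\Delta_i\le k-1$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $X\subseteq V(R)$ witness admissibility, and let $F':=F\cup2sK_1$. There cannot be a copy of $K_{1,k}$ in $G_i$ that is completely joined to a copy of $F'$ in $G_{1-i}$. Otherwise we could embed $\widehat R$ by sending the apex to the center of the star, $X$ to its leaves, and $R-X$ into $F'$.

If \ref{ea} fails, extend a copy of $F$ in $G_{1-i}$ to a copy of $F'$. By (iii), only $O(1)$ vertices of $V_i$ have a non-neighbor in it. Claim~\ref{cl:many} gives a star $K_{1,k}$ in $G_i$ avoiding these vertices, a contradiction. If \ref{eb} fails, first fix a star $K_{1,k}$ in $G_i$. Only $O(1)$ vertices of $V_{1-i}$ have a non-neighbor in it, and Claim~\ref{cl:many} gives a copy of $F'$ avoiding them, again a contradiction.
\end{proof}

Below, \ref{ea} and \ref{eb} refer to Claim~\ref{cl:embed}. The following three cases cover all possibilities.

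\smallskip
\noindent\textbf{Case 1.} $a_0=s-1$.

By \ref{ea} and \ref{A1}, $G_1$ is $P_3$-free, so $\Delta_1\le1$. If $R$ is not of type II, then $p_r\ge3$, and \ref{ea} and \ref{A2} show that $G_1$ is also $2P_2$-free. In that event $e(G_1)\le1$ and $a_1=0$, so $c\le s-1$ by Claim~\ref{cl:sum}, and $R$ has type III. In both types II and III we obtain
\[
e(G)\le n_0n_1+\lfloor(s-1)n_0/2\rfloor+e(G_1)\le g(n_0,n_1,R)\le f(n,R).
\]
Equality must hold throughout. Thus $G=G_0+G_1$, the graph $G_0$ is nearly $(s-1)$-regular, and $G_1$ is nearly $1$-regular in type II and has exactly one edge in type III. An edge of $G_1$ and a copy of $R-x$ in $G_0$ would together give $\widehat R$, so $G_0$ is $R^-$-free. Hence $G\in\mathcal K_n(R)$.

\smallskip
\noindent\textbf{Case 2.} $a_0\le s-2$ and $a_1\le1$.

Claim~\ref{cl:sum} forces $a_0=s-2$, $a_1=1$ and $c=s-1$. So $R$ has type III, and $p_r\ge3$. By \ref{eb} and \ref{A2}, $\Delta_0\le s-2$. Hence $\Delta_1\ge2$ by Claim~\ref{cl:sum}. If $r=1$, this contradicts \ref{eb} and \ref{A4}. If $r\ge2$, take a copy of $P_3$ in $G_1$ and extend it to $P_3\cup2P_2$ by Claim~\ref{cl:many}. This contradicts \ref{ea} and \ref{A3}.

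\smallskip
\noindent\textbf{Case 3.} $a_1\ge2$.

Now \ref{eb} and \ref{A5} apply to both parts, and give $\Delta_0,\Delta_1\le s-\sigma-1$. Since $\Delta_0+\Delta_1\ge s$, it follows that
\[
s-2\sigma\ge2\qquad\text{and}\qquad\Delta_1\ge\sigma+1.
\]
The first inequality says that at least two of the $p_j$ are odd. The second, with \ref{eb} and \ref{A6}, rules out $a_0\ge4$. So $s\le a_0+a_1+1\le7$ by Claim~\ref{cl:sum}. As all $p_j$ are at least $2$, the only possibility is $(p_1,\dots,p_r)=(3,3)$.

Thus $R\cong2C_6$ and $c=6$, which forces $a_0=a_1=3$. A copy of $P_5$ in either part would extend to $P_5\cup2P_2$ by Claim~\ref{cl:many}, contrary to \ref{ea} and \ref{A7}. So both parts are $P_5$-free, and Lemma~\ref{lem:P5} gives
\[
e(G)\le n_0n_1+e(Q_{n_0})+e(Q_{n_1})=g(n_0,n_1,R)\le f(n,R).
\]
Equality must hold, so $G\cong Q_{n_0}+Q_{n_1}$ and $G\in\mathcal K_n(R)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

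The proof shows where the two exceptional types come from. Type II is the one for which \ref{A2} is unavailable, so a whole matching survives in the second part. The graph $2C_6$ is the only $R$ with $s\le7$ and two odd values $p_j$, and so the only one that survives both \ref{A5} and \ref{A6}.

The proof of Lemma~\ref{lem:partition} uses nothing about $R$ except $R\subseteq K_{s,s}$, so it applies to the suspension of any bipartite graph. It does need a single apex. Wu and Zhang~\cite{WZ} ask for the extremal graphs for $tK_1+R$ with $t\ge2$. There the degrees inside the parts need not be bounded, and the present argument does not apply.

\end{document}
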